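\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Orth}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand\defi[1]{{\sl #1}}

\begin{document}
\begin{frontmatter}

\title{Nearly Optimal Sufficient Conditions for a Sign Pattern to Allow Row Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If an $m\times n$ nowhere zero sign pattern allows row orthogonality, then each of its $r\times s$ submatrices of rank one satisfies $n-s\geq r-1$. This necessary condition of Johnson and Waters is shown to be sufficient up to a polylogarithmic factor: it is enough that $n-s\geq 20r\ln^2 r$. It is also shown that, for large $n$, every nowhere zero sign pattern whose rows have pairwise inner products at most $\mu n$ in absolute value allows row orthogonality when $m\leq(1-\mu-\epsilon)n$. The coefficient $1-\mu$ is best possible. Both proofs use a perturbation technique that extends the strong inner product property to several scales.
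\end{abstract}

\end{frontmatter}

\section{Introduction}

In 1963 M. Fiedler asked which sign patterns occur among orthogonal matrices \cite{Fiedler}. The question extends naturally to $m\times n$ matrices with orthonormal rows, and it is difficult even when no entry is zero. The nowhere zero patterns that allow row orthogonality have been classified for $m\leq5$; see \cite{Brennan}.

Two rows of such a pattern cannot be equal or opposite. Waters \cite{Waters} showed that there are less obvious obstructions, and Johnson and Waters \cite{JW} found a general one: every $r\times s$ submatrix of rank one must satisfy
\begin{equation}\label{eq:JW}
n-s\geq r-1.
\end{equation}
Whether this condition is sufficient is recorded as an open question by Curtis and Shader \cite{CS}.

Sufficient conditions have mostly been obtained by perturbing a matrix that is already known. This has been done with Givens rotations \cite{Cheon}, with the implicit function theorem \cite{Waters}, and with the strong inner product property (SIPP) and Matrix Liberation Lemma of \cite{CS}. Brennan \textit{et al.}~\cite{Brennan} gave a criterion for perturbing a nearly row orthogonal matrix, and used the SIPP to show that a random pattern allows row orthogonality once $n$ is roughly $m^2$.

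In this paper we prove two sufficient conditions that can be read from the pattern itself. The first is an approximate converse to the theorem of Johnson and Waters. Theorem~\ref{thm:JW} states that a nowhere zero pattern allows row orthogonality whenever its $r\times s$ submatrices of rank one satisfy
\[
n-s\geq 20\,r\ln^2 r.
\]
Thus, up to a factor that is polylogarithmic in $r$ and independent of $m$ and $n$, submatrices of rank one are the only obstruction. The second condition concerns only pairs of rows. Theorem~\ref{thm:sharp} states that if their inner products are at most $\mu n$ in absolute value, then
\[
m\leq(1-\mu-o(1))\,n
\]
suffices. This is asymptotically sharp for every $\mu$, and it reaches patterns that are arbitrarily close to square. Neither theorem applies to square patterns, and we do not determine whether (\ref{eq:JW}) itself is sufficient.

Section 2 fixes notation and recalls the origin of (\ref{eq:JW}). Section 3 develops the perturbation technique common to both proofs. In Section 4 we characterize the wide patterns that allow row orthogonality in terms of obtuse vectors and deduce the first theorem. The second theorem is proved in Section 5.

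\section{Preliminaries and Notation}

All matrices are real, and $[n]=\{1,\ldots,n\}$. We write $A[\alpha,\beta]$ for the submatrix of $A$ with rows in $\alpha$ and columns in $\beta$, and $E_{ij}$ for the matrix whose only nonzero entry is a $1$ in position $(i,j)$. The set of $m\times n$ \defi{row orthogonal} matrices is $\Orth(m,n)=\{Q:QQ^T=I\}$.

Every sign pattern in this paper is \defi{nowhere zero}, that is, a matrix with entries $\pm1$. The letter $S=[s_{ij}]$ denotes an $m\times n$ sign pattern, and $\Q(S)$ is the set of matrices $A$ with $s_{ij}a_{ij}>0$ for all $i,j$. A matrix \defi{conforms} to $S$ if these inequalities hold weakly. Rows $i$ and $k$ \defi{agree} in column $j$ if $s_{ij}=s_{kj}$, and \defi{disagree} otherwise.

The pattern $S$ \defi{allows orthogonality} if $\Q(S)$ meets $\Orth(m,n)$. Since rows can be rescaled, it is enough that some matrix in $\Q(S)$ have pairwise orthogonal rows. This property is unaffected by negating rows or columns. The pattern \defi{allows obtuseness} if the rows of some matrix in $\Q(S)$ have pairwise negative inner products. A pattern with one row allows obtuseness, even if it has no columns.

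Suppose that $S[\alpha,\beta]$ has rank one. Negate some rows of $S$ so that the rows of $S[\alpha,\beta]$ become equal. The resulting pattern $S[\alpha,[n]\setminus\beta]$, which is determined up to an overall sign, is the \defi{residual} of $S[\alpha,\beta]$.

\begin{lemma}\label{lem:necessary}
If $S$ allows orthogonality, then the residual of every submatrix of rank one allows obtuseness.
\end{lemma}
\begin{proof}
After the negations, any two rows in $\alpha$ of a row orthogonal realization have positive inner product on $\beta$. Hence their inner product on the other columns is negative.
\end{proof}

Since $\R^{n-s}$ contains at most $n-s+1$ pairwise obtuse vectors, Lemma~\ref{lem:necessary} implies (\ref{eq:JW}).

Graphs have vertex set $[m]$ and are identified with their edge sets. We use the following form of McDiarmid's inequality \cite{McDiarmid}. If $X$ is a function of $n$ independent random variables, and changing one of them changes $X$ by at most $1$, then each of the events $X\geq\Ex X+t$ and $X\leq\Ex X-t$ has probability at most $\exp(-2t^2/n)$.

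\section{Liberation in Stages}

A matrix $T\in\Orth(m,n)$ has the SIPP of \cite{CS} exactly when the map $E\mapsto ET^T+TE^T$, restricted to matrices supported on the support of $T$, is onto the symmetric matrices. In that case all inner products of rows can be adjusted at once. We instead adjust them in stages. Each stage may disturb the inner products controlled by earlier stages.

\begin{definition}\label{def:reduce}
Let $H'\subseteq H$ be graphs and let $J\subseteq[n]$. We say that $J$ \defi{reduces} $H$ to $H'$ if there is a matrix $T$ that conforms to $S$, is zero outside the columns $J$, and has the following properties.
\begin{enumerate}
\item[\rm (a)] Rows $i$ and $k$ of $T$ are orthogonal for every $ik\in H$.
\item[\rm (b)] For each $e\in H\setminus H'$ and each $\sigma\in\{1,-1\}$ there is a matrix $E=[e_{ij}]$, zero outside the columns $J$, such that $s_{ij}e_{ij}\geq0$ whenever $t_{ij}=0$, and such that $ET^T+TE^T$ has entry $\sigma$ at $e$ and entry $0$ at every other edge of $H$.
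\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:stages}
Let $J_1,\ldots,J_L$ be pairwise disjoint sets of columns such that $J_\ell$ reduces $H_{\ell-1}$ to $H_\ell$. If $H_0$ is complete and $H_L$ has no edges, then $S$ allows orthogonality.
\end{theorem}
\begin{proof}
Let $T_\ell$ be the matrix given by Definition~\ref{def:reduce} at stage $\ell$. For each $e\in H_0$ let $E_e^+$ and $E_e^-$ be the matrices given by (b) at the stage where $e$ is removed. Let $\tau$ be large and put $\tau_\ell=\tau^{3^{L-\ell}}$. For $y\in[-1,1]^{H_0}$ define
\[
A(y)=\tau_1^{-1}S+\sum_{\ell=1}^L\tau_\ell T_\ell+\sum_{e\in H_0}\big((1+y_e)E_e^++E_e^-\big).
\]
At a position where some $T_\ell$ is nonzero, the term $\tau_\ell T_\ell$ dominates. At any other position each term is zero or has the sign of $S$, and the first term is nonzero. Thus $A(y)\in\Q(S)$.

Let $e\in H_{\ell-1}\setminus H_\ell$ and let $g_e(y)$ be the entry of $A(y)A(y)^T$ at $e$. Products involving $\tau_1^{-1}S$, and products of two terms of the last sum, contribute $O(1)$. The remaining products split according to the disjoint sets $J_a$. By (a) and (b), the set $J_a$ contributes $0$ when $a<\ell$ and contributes $\tau_\ell y_e$ when $a=\ell$. When $a>\ell$ it contributes $O(\tau_a^2)$. Therefore
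\[
g_e(y)=\tau_\ell y_e+O(\tau_\ell^{2/3})
\]
uniformly in $y$. For large $\tau$ the continuous map with coordinates $y_e-g_e(y)/\tau_\ell$ sends the cube into itself. By Brouwer's theorem it has a fixed point $y$, and the rows of $A(y)$ are pairwise orthogonal.
\end{proof}

The case $L=1$ contains, for nowhere zero super patterns, the theorem of Curtis and Shader that the super patterns of a row orthogonal matrix with the SIPP allow orthogonality \cite[Theorem 4.5]{CS}.

The next two lemmas give simple ways of verifying Definition~\ref{def:reduce}. Suppose that each column $j\in J$ is assigned an independent set of $H$, possibly empty, whose members are the \defi{owners} of $j$. For $ik\in H$, column $j$ \defi{serves} the ordered pair $(i,k)$ if $i$ is the only neighbor of $k$ that owns $j$. It serves the edge $ik$ if it serves $(i,k)$ or $(k,i)$.

\begin{lemma}\label{lem:owners}
If each edge $ik\in H\setminus H'$ is served by a column in which $i$ and $k$ agree and by a column in which they disagree, then $J$ reduces $H$ to $H'$.
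\end{lemma}
\begin{proof}
Let $t_{ij}=s_{ij}$ when $i$ owns $j$, and $t_{ij}=0$ otherwise. Adjacent rows have disjoint supports, so (a) holds. If $j$ serves $(i,k)$ and $E=s_{kj}E_{kj}$, then $ET^T+TE^T$ has entry $s_{ij}s_{kj}$ at $ik$ and entry $0$ at every other edge of $H$. This gives (b).
\end{proof}

\begin{lemma}\label{lem:support}
In Definition~\ref{def:reduce}, let $ik\in H$. Suppose that rows $i$ and $k$ of $T$ are unit vectors with the same support, and that row $k$ is orthogonal to row $i'$ for every neighbor $i'\neq k$ of $i$. Then {\rm (b)} holds for the edge $ik$.
\end{lemma}
\begin{proof}
Let row $i$ of $E$ be $\sigma$ times row $k$ of $T$, and let the other rows of $E$ be zero.
\end{proof}

\section{Obtuse Vectors and the Johnson--Waters Condition}

We would like to give each column one owner so that any two rows disagree in a column owned by one of them. This resembles the non-clashing condition of machine teaching \cite{KSZ}, with the added requirement that different rows use disjoint sets of columns. It cannot always be achieved, because many pairs of rows may differ only in the same few columns. The next lemma finds a set of columns within which a fractional version can be achieved. It combines the familiar halving argument with the minimax theorem.

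Consider a sign pattern with $M$ rows, and a set $\Lambda$ of its columns. The \defi{classes} of $\Lambda$ are the maximal sets of rows that are equal on $\Lambda$. Define
\[
\Phi(\Lambda)=\frac12\sum_F|F|\log_2\frac{M}{|F|},
\]
where $F$ runs over the classes. Then $\Phi(\emptyset)=0$ and $0\leq\Phi(\Lambda)\leq\frac12M\log_2M$.

\begin{lemma}\label{lem:entropy}
Let $K>0$ and let $\Lambda$ maximize $|\Lambda|-K\Phi(\Lambda)$. There is a random assignment of at most one owner to each column of $\Lambda$ such that
\begin{enumerate}
\item[\rm (i)] the expected number of owned columns is at most $K\Phi(\Lambda)$; and
\item[\rm (ii)] for any two rows in different classes of $\Lambda$, with probability at least $1-e^{-K}$ they disagree in a column owned by one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\Lambda\neq\emptyset$. Let $\pi=(j_1,\ldots,j_t)$ be an ordering of $\Lambda$ and put $\Lambda_u=\{j_1,\ldots,j_u\}$. Whenever column $j_u$ splits a class of $\Lambda_{u-1}$ into two nonempty parts, mark the position $(i,j_u)$ for every $i$ in the smaller part, breaking ties arbitrarily. If two rows lie in different classes of $\Lambda$, then one of them is marked in the first column where they disagree.

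Splitting a class into parts of sizes $a\leq b$ increases $\Phi$ by
\[
\frac12\Big(a\log_2\frac{a+b}{a}+b\log_2\frac{a+b}{b}\Big)\geq a,
\]
since the binary entropy of $x$ is at least $2x$ for $0\leq x\leq\frac12$. Let $c_\pi(j)$ be the number of marks in column $j$. For $0\leq v<t$ we obtain
\begin{equation}\label{eq:tails}
\sum_{u>v}c_\pi(j_u)\leq\Phi(\Lambda)-\Phi(\Lambda_v)\leq\frac{t-v}{K},
\end{equation}
where the second inequality follows from the choice of $\Lambda$.

Given a probability vector $(y_j)_{j\in\Lambda}$, choose $\pi$ so that $y_{j_1}\leq\cdots\leq y_{j_t}$. Then $y$ is a nonnegative combination of the indicator vectors of the sets $\Lambda\setminus\Lambda_v$, and (\ref{eq:tails}) gives $\sum_jy_jc_\pi(j)\leq1/K$. By the minimax theorem there is a random ordering $\pi$ with $\Ex\,c_\pi(j)\leq1/K$ for every $j\in\Lambda$.

Let $p_{ij}$ be $K$ times the probability that $(i,j)$ is marked. Then $\sum_ip_{ij}\leq1$. Independently for each $j\in\Lambda$, let the owner of $j$ be $i$ with probability $p_{ij}$, and leave $j$ unowned with the remaining probability. The case $v=0$ of (\ref{eq:tails}) gives (i). If rows $i$ and $k$ lie in different classes and $D$ is the set of columns of $\Lambda$ in which they disagree, then $\sum_{j\in D}(p_{ij}+p_{kj})\geq K$. The probability that neither row owns a column of $D$ is
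\[
\prod_{j\in D}(1-p_{ij}-p_{kj})\leq e^{-K}.\qedhere
\]
\end{proof}

The columns of $\Lambda$ are constant on each class. Consequently, using them costs nothing when we go on to treat the classes separately.

\begin{theorem}\label{thm:obtuse}
Suppose that for each $r$, every set of $r$ rows of $S$ is nonconstant in at least $\frac32r\ln^2r$ columns. Then $S$ allows obtuseness.
\end{theorem}
\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m\geq2$. Deleting a constant column preserves the hypothesis, and it can be restored to an obtuse realization with sufficiently small entries. We may therefore assume that no column is constant.

Apply Lemma~\ref{lem:entropy} with $K=2\ln m$. Since
\[
K\Phi([n])\leq\frac{m\ln^2m}{\ln2}<\frac32m\ln^2m\leq n,
\]
the set $\Lambda$ is nonempty, and so it has at least two classes. As $\binom m2e^{-K}<1$, we can fix an assignment in which any two rows from different classes disagree in a column owned by one of them.

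For each class $F$ the pattern $S[F,[n]\setminus\Lambda]$ satisfies the hypothesis of the theorem. By induction it has an obtuse realization, which we take as $A[F,[n]\setminus\Lambda]$. For $\tau>1$ and $j\in\Lambda$ put
\[
a_{ij}=
\begin{cases}
\tau^{2}s_{ij}&\text{if $i$ owns $j$},\\
\tau^{-1}s_{ij}&\text{if $j$ has an owner that disagrees with $i$ in column $j$},\\
\tau^{-3}s_{ij}&\text{otherwise}.
\end{cases}
\]
Then $A\in\Q(S)$. For $i\neq k$ and $j\in\Lambda$, the product $a_{ij}a_{kj}$ equals $-\tau$ if $i$ and $k$ disagree in column $j$ and one of them owns it. In every other case $|a_{ij}a_{kj}|\leq\tau^{-1}$. Hence, as $\tau\to\infty$, the inner product of two rows from different classes tends to $-\infty$, while that of two rows from the same class tends to a negative number.
\end{proof}

Constant columns convert obtuseness into orthogonality.

\begin{lemma}\label{lem:cancel}
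If a pattern with $r$ rows allows obtuseness, then any pattern obtained by appending at least $r$ constant columns allows orthogonality.
\end{lemma}
\begin{proof}
We may assume that the new columns are positive. Add all but $r$ of them, with small entries, to an obtuse realization, and call the resulting obtuse matrix $B$. Let $G$ have zero diagonal and agree with $-BB^T$ off the diagonal. For large $t$ the symmetric matrix
\[
C=(tI+G)^{1/2}=t^{1/2}I+\tfrac12t^{-1/2}G+O(t^{-3/2})
\]
is entrywise positive, and $BB^T+CC^T$ is diagonal.
\end{proof}

We can now show that the converse of Lemma~\ref{lem:necessary} holds, with no loss, for all sufficiently wide patterns.

\begin{theorem}\label{thm:wide}
Let $n\geq20m\ln^2m$. Then $S$ allows orthogonality if and only if the residual of every submatrix of rank one allows obtuseness.
\end{theorem}
\begin{proof}
Assume that $m\geq2$ and that every residual allows obtuseness. Apply Lemma~\ref{lem:entropy}, with $K=3\ln m$, to the pattern whose $2m$ rows are the rows of $S$ and their negatives. For this pattern every value of $K\Phi$ is at most
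\[
3m\ln m\,\log_2(2m)\leq N,\qquad\text{where }N=8.7\,m\ln^2m.
\]
Regard a column as owned by row $i$ of $S$ if it is owned by that row or by its negative. Partition the rows of $S$ into \defi{groups}, placing two rows in the same group when they are equal or opposite on $\Lambda$.

Let $i$ and $k$ lie in different groups. Apply Lemma~\ref{lem:entropy}(ii) to rows $i$ and $k$, and then to row $i$ and the negative of row $k$. Except with probability at most $2m^{-3}$, the columns owned by $i$ or $k$ include one in which they disagree and one in which they agree. Thus this holds for all such pairs with probability at least $1-(m-1)/m^2\geq\frac34$. By Markov's inequality, with probability at least $\frac12$ no more than $2K\Phi(\Lambda)$ columns are owned. Fix an assignment with both properties. By the choice of $\Lambda$ we have $|\Lambda|-K\Phi(\Lambda)\geq n-N$, so the number of unowned columns of $\Lambda$ is at least
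\begin{equation}\label{eq:spare}
|\Lambda|-2K\Phi(\Lambda)\geq n-2N\geq2.6\,m\ln^2m\geq m.
\end{equation}

Let $J_1$ be the set of owned columns, let $J_2=[n]\setminus J_1$, and let $H$ consist of the pairs of rows that lie in a common group. By Lemma~\ref{lem:owners}, $J_1$ reduces the complete graph to $H$.

For each group $F$ the submatrix $S[F,\Lambda]$ has rank one, so its residual allows obtuseness. By (\ref{eq:spare}) and Lemma~\ref{lem:cancel}, $S[F,J_2]$ has a row orthogonal realization. Take these realizations as the submatrices $T[F,J_2]$ of a matrix $T$ that is zero on $J_1$. Then (a) holds for $H$, and Lemma~\ref{lem:support} gives (b) for every edge of $H$. Hence $J_2$ reduces $H$ to the graph with no edges, and Theorem~\ref{thm:stages} applies.
\end{proof}

\begin{theorem}\label{thm:JW}
Let $S$ be an $m\times n$ nowhere zero sign pattern. If every $r\times s$ submatrix of $S$ of rank one satisfies
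\[
n-s\geq20\,r\ln^2r,
\]
then $S$ allows orthogonality. When $n\geq20m\ln^2m$, the constant in this hypothesis may be lowered to $\frac32$.
\end{theorem}
\begin{proof}
A single column is an $m\times1$ submatrix of rank one, so the displayed hypothesis implies $n\geq20m\ln^2m$. It therefore suffices to prove the second statement. Consider $r$ rows of a residual, and suppose that they are nonconstant in exactly $t$ of its columns. These rows and the other $n-t$ columns of $S$ form a submatrix of rank one. Hence $t\geq\frac32r\ln^2r$. The result follows from Theorems~\ref{thm:obtuse} and~\ref{thm:wide}.
\end{proof}

\begin{corollary}
If $m\geq2$ and $S$ satisfies the Johnson--Waters condition {\rm(\ref{eq:JW})}, then the pattern consisting of $\lceil40\ln^2m\rceil$ copies of each column of $S$ allows orthogonality.
\end{corollary}
\begin{proof}
In the new pattern, a submatrix of rank one with $r\geq2$ rows omits at least $40(r-1)\ln^2m\geq20r\ln^2r$ columns.
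\end{proof}

\section{Sign Patterns with Small Inner Products}

When no two rows are close to being equal or opposite, the logarithms can be removed and the best constant can be determined. We first show that it suffices to control all but a small proportion of the pairs of rows.

\begin{proposition}\label{prop:finish}
For each $\gamma\in(0,1)$ there is a $\delta\in(0,1)$ such that the following holds for all large $n$ and all $m\leq n$. Suppose that any two rows of $S$ agree in at least $\gamma n$ columns of $J$ and disagree in at least $\gamma n$ columns of $J$. Then every graph $H$ with at most $\delta n^2$ edges can be reduced to the graph with no edges by a sequence of pairwise disjoint subsets of $J$.
\end{proposition}
\begin{proof}
Put
\[
L=\lceil2\log_2\ln n\rceil,\qquad d_\ell=\frac{\gamma n}{2^{\ell+2}},\qquad\Delta_\ell=\frac{\gamma n}{256\cdot4^\ell}.
\]
Form disjoint sets $J_0,\ldots,J_L$ by placing each column of $J$ in $J_\ell$ with probability $2^{-\ell-1}$, independently for different columns. By McDiarmid's inequality and a union bound, we can fix these sets so that any two rows agree in at least $d_\ell$, and disagree in at least $d_\ell$, columns of $J_\ell$.

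We use $J_0$ to lower the maximum degree to $\Delta_0$. Choose an integer $t$ with $2(1-\gamma/8)^t\leq\gamma/256$, and then choose $\delta$ with $512t\delta/\gamma\leq\gamma/8$. At most $512\delta n/\gamma$ vertices have degree greater than $\Delta_0$. We make each such vertex $i$ the sole owner of $t$ columns of $J_0$, chosen one at a time. At most $\gamma n/8$ columns are assigned in all. Say that column $j$ meets the demand $(k,\sigma)$ of $i$, where $k\neq i$ and $\sigma=\pm1$, if $s_{ij}s_{kj}=\sigma$. At every step each demand is met by at least $\gamma n/8$ unassigned columns. By averaging, we can choose one that meets a proportion at least $\gamma/8$ of the demands of $i$ not yet met. After $t$ choices at most $2n(1-\gamma/8)^t\leq\Delta_0$ of them remain. By Lemma~\ref{lem:owners}, $J_0$ reduces $H$ to a graph $G_0$ of maximum degree at most $\Delta_0$.

Now let $1\leq\ell\leq L$ and suppose that $G_{\ell-1}$ has maximum degree at most $\Delta=\Delta_{\ell-1}$. Note that $\Delta\geq\gamma n/(256\ln^4n)$. In each column of $J_\ell$, select each vertex independently with probability $p=1/(4\Delta)$. The owners of the column are the selected vertices with no selected neighbor. For $ik\in G_{\ell-1}$, the column serves $(i,k)$ if $i$ is the only selected vertex among the neighbors of $i$ and of $k$. This has probability at least $p(1-2\Delta p)=1/(8\Delta)$. Call $(i,k)$ \defi{deficient} unless it is served both by a column in which the rows agree and by one in which they disagree. The probability that $(i,k)$ is deficient is at most
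\begin{equation}\label{eq:deficient}
2\exp\big(-d_\ell/(8\Delta)\big)=2\exp(-2^{\ell+1})\leq\tfrac18.
\end{equation}
Let $G_\ell$ consist of the edges that are deficient in both orders. By Lemma~\ref{lem:owners}, $J_\ell$ reduces $G_{\ell-1}$ to $G_\ell$.

For fixed $k$, a column serves at most one pair $(i,k)$. Changing the selections in one column therefore changes the number of deficient pairs $(i,k)$ by at most $1$. By (\ref{eq:deficient}) and McDiarmid's inequality, this number exceeds $\Delta/4$ with probability at most $\exp(-\Delta^2/(32n))<1/n$. Thus we can arrange that $G_\ell$ has maximum degree at most $\Delta_\ell$. At the last step the bound in (\ref{eq:deficient}) is at most $2\exp(-2\ln^2n)<n^{-2}$, so we can arrange that $G_L$ has no edges.
\end{proof}

The first stage will use many disjoint, nearly square submatrices of bounded size. Each is a signed copy of the pattern given by the next lemma. We use the classical fact that $N$ hyperplanes through the origin of $\R^h$, any $h$ of which have linearly independent normals, determine $2\sum_{u<h}\binom{N-1}{u}$ regions; see \cite{Wendel}.

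\begin{lemma}\label{lem:model}
Let $1\leq h<w$ and put $\zeta=\exp(-(w-h)^2/(4w))$. There are an $h\times w$ sign pattern $\Sigma$, a sequence $Q_1,Q_2,\ldots$ in $\Orth(h,w)\cap\Q(\Sigma)$ converging to $[\,I\mid O\,]$, and a set $\B\subseteq\{\pm1\}^h\times\{\pm1\}^w$ with $|\B|\leq\zeta2^{h+w}$, having the following property. For every $(z,x)\notin\B$ and every $t$, the only $\lambda\in\R^h$ satisfying
\begin{equation}\label{eq:cone}
z_a\lambda_a\geq0\quad(a\in[h]),\qquad x_j(\lambda^TQ_t)_j\geq0\quad(j\in[w])
\end{equation}
is $\lambda=0$.
\end{lemma}
\begin{proof}
The set $\Orth(h,w)$ is a connected real analytic manifold. No minor vanishes identically on it, as can be seen by taking rows of permutation matrices. Hence there is a sequence $Q_t\to[\,I\mid O\,]$ in $\Orth(h,w)$ with all minors nonzero. Any $h$ columns of $[\,I\mid Q_t\,]$ are then linearly independent. A nonzero solution of (\ref{eq:cone}) satisfies fewer than $h$ of the inequalities with equality, so it can be perturbed to satisfy all of them strictly. The proportion of pairs $(z,x)$ having a nonzero solution is therefore
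\[
2^{-(h+w-1)}\sum_{u<h}\binom{h+w-1}{u}\leq\exp\Big(-\frac{(w-h+1)^2}{2(h+w-1)}\Big)\leq\zeta.
\]
Pass to a subsequence on which both this set of pairs and the sign pattern of $Q_t$ are constant.
\end{proof}

Fix the data of Lemma~\ref{lem:model}, and note that $\Sigma_{aa}=1$ for $a\in[h]$. A \defi{block} of $S$ consists of distinct rows $\rho_1,\ldots,\rho_h$, distinct columns $c_1,\ldots,c_w$, and vectors $u\in\{\pm1\}^h$ and $v\in\{\pm1\}^w$ such that
\[
s_{\rho_ac_j}=u_a\Sigma_{aj}v_j\qquad(a\in[h],\ j\in[w]).
\]
Its \defi{pivots} are the positions $(\rho_a,c_a)$. A position $(i,c)$ of $S$ is \defi{bad} for the block if $(z,x)\in\B$, where
\begin{equation}\label{eq:bad}
z_a=u_as_{\rho_ac}s_{ic}\qquad\text{and}\qquad x_j=v_js_{ic_j}.
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $B_1,\ldots,B_b$ be blocks, no two of which share a row or a column. Call a pair $g<g'$ good if no pivot of $B_g$ is bad for $B_{g'}$. Let $H$ be obtained from the complete graph by deleting the edges inside each block and the edges between the blocks of each good pair. Then the set of columns of the blocks reduces the complete graph to $H$.
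\end{lemma}
\begin{proof}
Let $\alpha_g$ and $\beta_g$ be the rows and columns of $B_g$. Let $T$ be zero outside the blocks and put
\[
T_g=T[\alpha_g,\beta_g]=\diag(u)\,Q_{t_g}\diag(v),
\]
where $u$ and $v$ belong to $B_g$ and the indices $t_g$ are to be chosen. Then $T$ conforms to $S$ and (a) holds. Lemma~\ref{lem:support} gives (b) for the edges inside a block.

Let $g<g'$ be good. Let $E$ be zero except for submatrices $Y$ and $Z$ conforming to $S[\alpha_g,\beta_{g'}]$ and $S[\alpha_{g'},\beta_g]$, respectively. Then $ET^T+TE^T$ is zero except for its $(\alpha_g,\alpha_{g'})$ submatrix $YT_{g'}^T+T_gZ^T$ and the transpose of that submatrix. To obtain (b), it suffices that these submatrices fill $\R^{h\times h}$. They form a convex cone. If the cone is proper, then some matrix $X$ of norm $1$ has nonnegative inner product with all its members; that is,
\begin{equation}\label{eq:dual}
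XT_{g'}\text{ conforms to }S[\alpha_g,\beta_{g'}],\qquad X^TT_g\text{ conforms to }S[\alpha_{g'},\beta_g].
\end{equation}

Fix $t_{g'}$. We claim that (\ref{eq:dual}) has no solution of norm $1$ when $t_g$ is large. Otherwise, by compactness, it has one when $T_g$ is replaced by its limit, which agrees with $S$ at the pivots of $B_g$ and is zero elsewhere. Choose a nonzero row $y^T$ of this solution, indexed by $i\in\alpha_g$, and let $(i,c)$ be the pivot in row $i$. Let $\rho_a,c_j,u,v$ now belong to $B_{g'}$. Column $c$ of the second condition in (\ref{eq:dual}) and row $i$ of the first give
\[
s_{\rho_ac}s_{ic}y_a\geq0\qquad\text{and}\qquad s_{ic_j}v_j\big(y^T\diag(u)Q_{t_{g'}}\big)_j\geq0.
\]
Thus $\lambda=\diag(u)y$ is a nonzero solution of (\ref{eq:cone}) for the pair $(z,x)$ in (\ref{eq:bad}). Hence $(i,c)$ is bad for $B_{g'}$, a contradiction.

By the claim, we may choose $t_b,t_{b-1},\ldots,t_1$ in this order so that (b) holds for every good pair.
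\end{proof}

It remains to find blocks for which few of the earlier pivots are bad. If $u$ and $v$ were uniformly random and independent of the other factors in (\ref{eq:bad}), then a position would be bad with probability at most $\zeta$. We obtain approximate independence by conditioning on a bounded number of rows. This energy increment device is standard; compare the conditioning argument of Raghavendra and Tan \cite{RT}.

\begin{lemma}\label{lem:extract}
Fix the data of Lemma~\ref{lem:model} and constants $\gamma,\eta\in(0,1)$ and $C>0$. The following holds for all large $n$ and all $m\leq n$. Let $R\subseteq[m]$ and $V\subseteq[n]$ satisfy $|R|\geq\eta n$ and $|V|\geq\gamma n$. Suppose that for each $f\in\{\pm1\}^V$, at most $C$ rows of $S$ differ from $f$ in fewer than $\gamma n$ columns of $V$. Let $\Pi$ be a set of positions of $S$, at most one in each row. Then $S[R,V]$ contains a block for which at most $3\zeta n$ positions of $\Pi$ are bad.
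\end{lemma}
\begin{proof}
Define the constants
\[
\kappa=(\gamma/2)^h,\qquad q=(\gamma/4)^h,\qquad\xi=\min\{\gamma/2,\zeta/w\},\qquad\theta=\frac{\eta\kappa q\xi^2}{8h}.
\]
Give $V$ the uniform probability measure and regard row $i$ as a random variable $s_i$ on $V$. For a set $P$ of rows, the \defi{atoms} of $P$ are the maximal sets of columns of $V$ that are equal on $P$. Write $\Ex[s_i\mid P]$ for the conditional expectation on these atoms. The quantity
\[
\mathcal E(P)=\frac1n\sum_{i=1}^m\big\|\Ex[s_i\mid P]\big\|_2^2
\]
lies in $[0,1]$. Start with $P=\emptyset$, and repeatedly add a set of at most $h$ rows that increases $\mathcal E$ by more than $\theta$, until this is impossible. The final set $P$ has at most $h/\theta$ rows.

For an atom $W$ of $P$ and a set $\rho$ of rows, let $D(W,\rho,i)$ be the variance of $\Ex[s_i\mid P\cup\rho]$ on $W$. Choose $W$ at random, with probability $|W|/|V|$. By the Pythagorean theorem, whenever $|\rho|\leq h$,
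\begin{equation}\label{eq:energy}
\frac1n\sum_{i=1}^m\Ex_WD(W,\rho,i)=\mathcal E(P\cup\rho)-\mathcal E(P)\leq\theta.
\end{equation}
Moreover, if $W'\subseteq W$ is an atom of $P\cup\rho$ with $|W'|\geq q|W|$, then
\begin{equation}\label{eq:means}
\big|\Ex[s_i\mid W']-\Ex[s_i\mid W]\big|\leq\sqrt{D(W,\rho,i)/q}.
\end{equation}

We first choose the rows of the block. Call a row \defi{balanced} on $W$ if each sign occupies a proportion at least $\gamma/2$ of its entries in $W$. Only boundedly many vectors $f\in\{\pm1\}^V$ are constant on the atoms of $P$. Hence all but boundedly many rows differ from every such $f$ in at least $\gamma|V|$ columns. For such a row the proportion of the less frequent sign in $W$ has expectation at least $\gamma$. This proportion never exceeds $\frac12$, so the row is balanced on $W$ with probability at least $\gamma$. For large $n$, a random row of $R$ is therefore balanced on $W$ with probability at least $\gamma/2$.

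Choose $\rho_1,\ldots,\rho_h$ uniformly from $R$, independently of each other and of $W$, and put $\rho=\{\rho_1,\ldots,\rho_h\}$. By Jensen's inequality, all of them are balanced on $W$ with probability at least $\kappa$. By (\ref{eq:energy}), the random variable
\[
Z=\frac1n\sum_{i=1}^mD(W,\rho,i)+\sum_{a=1}^hD\big(W,\{\rho_1,\ldots,\rho_{a-1}\},\rho_a\big)
\]
has expectation at most $\theta+h\theta/\eta\leq\kappa q\xi^2/4$. Thus $Z>q\xi^2$ with probability at most $\kappa/4$. Also, $|W|<\kappa2^{-|P|}|V|/4$ with probability at most $\kappa/4$. We may therefore fix $W$ and $\rho_1,\ldots,\rho_h$ so that these rows are balanced on $W$, $Z\leq q\xi^2$, and $|W|\geq\kappa2^{-|P|}|V|/4$.

We claim that every sign vector on $\rho_1,\ldots,\rho_a$ occurs in at least $(\gamma/4)^a|W|$ columns of $W$. Assume this for $a-1$, and let $W'$ be the set of columns of $W$ with a given sign vector on $\rho_1,\ldots,\rho_{a-1}$. By (\ref{eq:means}) the means of row $\rho_a$ on $W'$ and on $W$ differ by at most $\xi\leq\gamma/2$. Each sign therefore occupies a proportion at least $\gamma/4$ of its entries in $W'$, which proves the claim. In particular, $\rho_1,\ldots,\rho_h$ are distinct.

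We now choose the columns. Take $u\in\{\pm1\}^h$ and $v\in\{\pm1\}^w$ uniformly at random. Then, independently for each $j\in[w]$, choose $c_j$ uniformly from the columns of $W$ that satisfy $s_{\rho_ac_j}=u_a\Sigma_{aj}v_j$ for all $a$. There are at least $q|W|$ such columns, and this number is linear in $n$. Hence $c_1,\ldots,c_w$ are distinct with probability $1-o(1)$.

Let $(i,c)\in\Pi$ and put $\xi_i=\sqrt{D(W,\rho,i)/q}$. Given $(u,v)$, the signs $s_{ic_1},\ldots,s_{ic_w}$ are independent, and by (\ref{eq:means}) each has mean within $\xi_i$ of $\Ex[s_i\mid W]$. They can therefore be coupled to coincide, except with probability at most $w\xi_i$, with signs of mean $\Ex[s_i\mid W]$ that are independent of each other and of $(u,v)$. With the latter signs in their place, the pair $(z,x)$ in (\ref{eq:bad}) is uniformly distributed. Thus $(i,c)$ is bad with probability at most $\zeta+w\xi_i$.

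Since $\sum_i\xi_i^2\leq n\xi^2$, the Cauchy--Schwarz inequality gives $\sum_i\xi_i\leq n\xi$. The expected number of bad positions in $\Pi$ is at most $\zeta n+wn\xi\leq2\zeta n$. By Markov's inequality, with probability at least $\frac13$ there are at most $3\zeta n$ of them. Some such outcome has distinct columns.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $\epsilon>0$ there is an $n_0$ such that the following holds for all $n\geq n_0$ and $\mu\geq0$. Let $S$ be an $m\times n$ nowhere zero sign pattern in which the inner product of any two distinct rows is at most $\mu n$ in absolute value. If
\[
m\leq(1-\mu-\epsilon)n,
\]
then $S$ allows orthogonality.
\end{theorem}
\begin{proof}
We may assume $\epsilon<1-\mu$. Any two rows agree in at least $(1-\mu)n/2\geq\epsilon n/2$ columns, and disagree in at least as many. Choosing each column independently with probability $\epsilon/5$ shows that there is a set $J$ of at most $\epsilon n/4$ columns that satisfies the hypothesis of Proposition~\ref{prop:finish} with the constant $\epsilon^2/20$. Let $\delta$ be given by that proposition, and put $\eta=\delta/2$. Let $w=\lfloor(1+\epsilon/4)h\rfloor$. The number $\zeta$ of Lemma~\ref{lem:model} decays exponentially in $h$, so we can fix $h$ with $w>h$ and $3\zeta h\leq\delta/2$.

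We choose disjoint blocks $B_1,B_2,\ldots$ outside the columns $J$, one at a time. Let $R$ be the set of rows not yet used, let $U$ consist of $J$ and the columns already used, and let $V=[n]\setminus U$. Then
\begin{equation}\label{eq:used}
|U|\leq\epsilon n/4+(1+\epsilon/4)m\leq(1-\mu-\epsilon/2)n.
\end{equation}
In particular, $|V|\geq\epsilon n/2$.

We verify the remaining hypothesis of Lemma~\ref{lem:extract}, with $\gamma=\epsilon/16$, by Plotkin's counting argument \cite{Plotkin}. Suppose that $r\geq2$ rows each differ from $f\in\{\pm1\}^V$ in fewer than $\gamma n$ columns. Any two of them disagree in fewer than $2\gamma n$ columns of $V$. In each column of $U$, at most $r^2/4$ pairs of them disagree. Averaging over the $\binom r2$ pairs gives
\[
\frac{(1-\mu)n}{2}\leq2\gamma n+\frac{r|U|}{2(r-1)}\leq\frac{\epsilon n}{8}+\frac{|U|}{2}+\frac{n}{2(r-1)}.
\]
By (\ref{eq:used}), $r\leq1+4/\epsilon$.

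Therefore, as long as $|R|\geq\eta n$, Lemma~\ref{lem:extract} provides a new block for which at most $3\zeta n$ of the earlier pivots are bad. When the process ends there are at most $n/h$ blocks, and fewer than $\eta n$ rows lie outside them. The graph $H$ of Lemma~\ref{lem:blocks} thus has at most
\[
\eta n^2+\frac nh\cdot3\zeta n\cdot h^2\leq\delta n^2
\]
edges. The columns of the blocks reduce the complete graph to $H$. By Proposition~\ref{prop:finish}, disjoint subsets of $J$ then remove all remaining edges. By Theorem~\ref{thm:stages}, $S$ allows orthogonality.
\end{proof}

The next example shows that the coefficient $1-\mu$ cannot be increased.

\begin{example}
Let $0<\epsilon<\mu<1$, and put $m=\lfloor(1-\mu+\epsilon)n\rfloor$ and $s=\lfloor(\mu-\epsilon/2)n\rfloor$. Let $S$ have $s$ columns of ones, and let its other entries be independent uniformly random signs. With probability tending to $1$, every inner product of two distinct rows is within $\epsilon n/2$ of $s$, and so is at most $\mu n$ in absolute value. However, for large $n$ the $m\times s$ submatrix of ones violates (\ref{eq:JW}). Hence $S$ does not allow orthogonality.
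\end{example}

Since Theorem~\ref{thm:sharp} is deterministic, it also applies to random patterns that have been altered by an adversary.

\begin{corollary}
Fix $\epsilon>0$ and let $m\leq(1-\epsilon)n$. With probability tending to $1$ as $n\to\infty$, a uniformly random $m\times n$ nowhere zero sign pattern has the following property: every pattern obtained from it by changing at most $\epsilon n/10$ signs in each row allows orthogonality.
\end{corollary}
\begin{proof}
With probability tending to $1$, all inner products of distinct rows are at most $\epsilon n/10$ in absolute value. The changes alter each of them by at most $4\epsilon n/10$. Apply Theorem~\ref{thm:sharp} with $\mu=\epsilon/2$ and with $\epsilon/2$ in place of $\epsilon$.
\end{proof}

\end{document}
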